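\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{Edge Partitions of Complete Geometric Graphs:\\
Between $0.509n$ and $3n/4$ Plane Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obenaus and Orthaber found complete geometric graphs on $n$ vertices that cannot be partitioned into $n/2$ plane subgraphs. Their examples have one interior point and need one extra subgraph. We show that every interior point can cost an extra subgraph: with $m$ interior points and $n\ge 4000m^2$, the worst case is exactly $\lceil (n+m)/2\rceil$. With linearly many interior points, we obtain graphs that need at least $0.509n$ plane subgraphs.

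In the other direction, we use stable partitions to show that $\lceil 3n/4\rceil$ plane forests suffice for every point set. The previous upper bound was about $0.9621n$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three on a line. The \emph{complete geometric graph} $K(P)$ joins every two points of $P$ by a segment. Two edges \emph{cross} if they have an interior point in common, and a subgraph without crossings is \emph{plane}. A \emph{partition} of $K(P)$ distributes its edges among subgraphs, which we allow to be empty.

Let $f(n)$ be the least $t$ such that every complete geometric graph on $n$ vertices has a partition into $t$ plane subgraphs. Define $f(n,m)$ in the same way for sets with exactly $m$ points in the interior of their convex hull. Convex position gives $f(n)\ge\lfloor n/2\rfloor$, and stars give $f(n)\le n-1$. Bose, Hurtado, Rivera-Campo, and Wood~\cite{BHRW} asked whether $n/2$ plane spanning trees always suffice for even $n$, and whether at least $f(n)\le cn$ for some $c<1$. Both problems belong to the following one.

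\begin{question}\label{q:main}
How many plane subgraphs are needed, in the worst case, to partition a complete geometric graph on $n$ vertices?
\end{question}

\paragraph{Related Work.}
By a theorem of Bernhart and Kainen~\cite{BK}, $\lceil h/2\rceil$ plane subgraphs suffice for $h$ points in convex position. Spending one star on each interior point therefore gives
\begin{equation}\label{eq:trivial}
f(n,m)\le \left\lceil\frac{n-m}{2}\right\rceil+m=\left\lceil\frac{n+m}{2}\right\rceil .
\end{equation}
Obenaus and Orthaber~\cite{OO} (see also~\cite{SoCG}) settled the first problem of Bose et al.\ in the negative. Their \emph{bumpy wheel} consists of $k$ tight groups of $\ell$ hull vertices around a single center, where $k,\ell\ge3$ are odd. They proved that it needs more than $n/2$ plane subgraphs precisely when $\ell>5$, or $\ell=5$ and $k>3$. By~\eqref{eq:trivial}, no set with one interior point needs more than $n/2+1$.

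Bose et al.\ showed that $r$ pairwise crossing edges yield a partition into $n-r$ plane trees. The crossing families of Pach, Rubin, and Tardos~\cite{PRT} thus give $f(n)\le n-n^{1-o(1)}$. A linear saving was obtained by Dumitrescu and Pach~\cite{DP} for dense point sets, and by Gehrunger~\cite{Geh} for all point sets. Orthaber and Schnider~\cite{OS} found larger linear crossing families, and ask to close the remaining gap $0.5\le c<0.9621$ for partitions into $cn$ plane subgraphs.

\paragraph{Contribution.}
We move both ends of this gap. First, the failure of the bound $n/2$ is linear in $n$.

\begin{theorem}\label{thm:linear}
For all sufficiently large $n$ we have $f(n)\ge 0.509\,n$.
\end{theorem}

Second, the bound~\eqref{eq:trivial}, which bumpy wheels attain for $m=1$, is tight for every $m$.

\begin{theorem}\label{thm:exact}
For all $m\ge1$ and $n\ge 4000m^2$ we have $f(n,m)=\lceil (n+m)/2\rceil$.
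\end{theorem}

Both results come from replacing the center of a bumpy wheel by a cluster of $m$ points, which we call the hub. We follow~\cite{OO} in counting the maximal long edges that every partition must contain. The new difficulty is that the edges from one hull vertex to the hub may be shared among many subgraphs.

Our third result is an upper bound that does not use crossing families.

\begin{theorem}\label{thm:upper}
Every complete geometric graph on $n$ vertices can be partitioned into $\lceil 3n/4\rceil$ plane forests. In particular, $f(n)\le\lceil 3n/4\rceil$.
\end{theorem}

A plane forest extends to a triangulation, and hence to a plane spanning tree. So the edges of $K(P)$ can also be \emph{covered} by $\lceil 3n/4\rceil$ plane spanning trees.

Section~\ref{sec:hub} contains the proofs of Theorems~\ref{thm:linear} and~\ref{thm:exact}. Section~\ref{sec:upper}, which can be read independently, contains the proof of Theorem~\ref{thm:upper}.

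\section{Wheels with a Hub}\label{sec:hub}

Let $k\ge5$ be odd, $h\ge3k$, and $m\ge1$. Let $g_1,\dots,g_k$ be the vertices, in clockwise order, of a regular $k$-gon inscribed in the unit circle. Take a set $O_0$ of $m$ points, no three on a line and no two on a line parallel to one of the vectors $g_i$. The \emph{hub} is the scaled copy $O=\delta O_0$. The \emph{rim} consists of points $v_1,\dots,v_h$ in clockwise order on the unit circle (indices modulo $h$), where the \emph{group}
\[
G_i=\{v_a:\lfloor (i-1)h/k\rfloor<a\le\lfloor ih/k\rfloor\}
\]
lies within distance $\varepsilon$ of $g_i$. We choose first $\delta$ and then $\varepsilon$ so small that the following hold.
\begin{itemize}
\item[(W1)] No line through two rim vertices meets the convex hull of $O$. The closed side of such a line that avoids $O$ meets at most $\frac{k+1}2$ groups.
\item[(W2)] No line through two hub vertices meets the convex hull of a group.
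\end{itemize}
The resulting set $P$ has $n=h+m$ points, exactly $m$ of them interior.

Edges between the hub and the rim are \emph{radial}. An edge $e$ between two rim vertices \emph{spans} the arc of the rim on its side away from the hub, and it \emph{hides} the vertices in the interior of that arc. It crosses every radial edge at a vertex that it hides. As in~\cite{OO}, $\dist(e)$ is one more than the number of hidden vertices.

Any $j$ consecutive groups contain $\lfloor jh/k\rfloor$ or $\lceil jh/k\rceil$ vertices. Put
\[
s=\left\lfloor\frac{(k-1)h}{2k}\right\rfloor,\qquad \ell=h-2s .
\]
Then $h/k\le\ell<h/k+2$, every group has between $\ell-2$ and $\ell$ vertices, and $s>2h/k-1\ge h/k+2>\ell$.

By (W1), the closed arc spanned by an edge misses at least $s$ vertices, so $\dist(e)\le s+\ell-1$. Call $e$ \emph{long} if $\dist(e)\ge s$, and call $\dist(e)-s\in\{0,\dots,\ell-1\}$ its \emph{height}. The long edges are the edges $v_av_{a+d}$ with $s\le d\le h-s$. There are $h(\ell+1)/2$ of them, and the $h$ edges $v_av_{a+s}$ are those of height~$0$.

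For the rest of this section, fix a partition of $K(P)$ into
\[
t=h/2+x
\]
plane subgraphs. A long edge is \emph{leading} if its arc is not contained in the arc of another edge of the same subgraph. Our first lemma is a form of the count of forced edges in~\cite{OO}.

\begin{lemma}\label{lem:leading}
Every subgraph has at most two leading edges. The arc of a leading edge contains the arc of at most one edge of each height from the same subgraph. Consequently, for each $j$ there are at least as many leading edges of height at least $j$ as there are edges of height $j$.
\end{lemma}

\begin{proof}
The arcs spanned by two non-crossing edges are nested or have disjoint interiors. The first claim follows from $3s>h$. Distinct edges of the same height are not nested, so the second follows from $2s>s+\ell-1$. For the third, map each edge of height $j$ to the leading edge of its subgraph whose arc contains its own. By the second claim, this map is injective.
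\end{proof}

A subgraph is \emph{narrow} if it has two leading edges, and \emph{wide} otherwise. If the leading edges of a narrow subgraph $D$ have heights $j_1$ and $j_2$, put
\[
\gap(D)=\ell-1-j_1-j_2 .
\]
The rim vertices hidden by neither leading edge are \emph{visible}. They form two \emph{visible arcs}, each running from an endpoint of one leading edge to an endpoint of the other. There are $\gap(D)+3$ visible vertices. One arc may be a single vertex, but not both, so $\gap(D)\ge0$. Every radial edge of $D$ ends at a visible vertex.

For a subgraph $D$ and a group $G$, consider the edges of $D$ between $O$ and $G$. Let $\row_G(D)$ and $\col_G(D)$ be the numbers of their endpoints in $O$ and in $G$, respectively. Writing $z_+=\max(z,0)$, put
\[
T_G=\sum_{D\text{ narrow}}(\col_G(D)-1)_+ .
\]

\begin{lemma}\label{lem:budget}
Let $q_i$ be the number of subgraphs with exactly $i$ leading edges. Then
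\begin{itemize}
\item[(i)] $q_1+2q_0\le2x$,
\item[(ii)] $\sum_{D\text{ narrow}}\gap(D)\le x(\ell+1)$, and
\item[(iii)] $\sum_G T_G\le 2x(\ell+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $2t-q_1-2q_0$ leading edges, and at least $h$ by Lemma~\ref{lem:leading} with $j=0$. This is (i).

By the same lemma, a narrow subgraph $D$ has at most $(j_1+1)+(j_2+1)=\ell+1-\gap(D)$ long edges, and a wide one has at most $\ell$. Hence $h(\ell+1)/2\le t(\ell+1)-\sum\gap(D)$, which is (ii).

For (iii), it suffices to show $\sum_G(\col_G(D)-1)_+\le2\gap(D)$ for every narrow $D$. The sum is at most the number of visible vertices minus the number of groups containing them. The endpoints of a long edge lie in different groups, so the sum is at most $\gap(D)+1$. This is enough unless $\gap(D)=0$. In that case the leading edges leave a common endpoint in opposite directions, each advancing by at least one and at most $\frac{k-1}2$ groups. The three visible vertices then lie in three groups, and the sum is~$0$.
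\end{proof}

Let $r_G$ be the number of wide subgraphs with a radial edge at $G$. Roughly speaking, each of them can take care of one hub vertex, leaving $m-r_G$ edges at every vertex of $G$. The next proposition makes this precise, even though a wide subgraph may use different hub vertices at different vertices of $G$.

Given weights $\omega(v)\in[0,1]$ on the rim, let $\omega(G)$ be the total weight of $G$. Let $M_G(D)$ be the largest weight of a vertex of $G$ that is incident to a radial edge of $D$, or $0$ if there is none.

\begin{proposition}\label{prop:grid}
For every group $G$ and every integer $y$ with $0\le y\le m-r_G$,
\[
y\Bigl(\omega(G)-\sum_{D\text{ narrow}}M_G(D)\Bigr)\le T_G+\sum_{D\text{ wide}}\min\bigl(y,\row_G(D)\bigr).
\]
\end{proposition}

\begin{proof}
By (W1) and (W2), the sets $O$ and $G$ are mutually avoiding in the sense of Aronov et al.~\cite{AEG}. Thus all points of either set see the other set in the same angular order, and any two points of $O$ and two points of $G$ form opposite sides of a convex quadrilateral. We can therefore number both sets so that $ov$ and $o'v'$ cross whenever $o<o'$ and $v>v'$.

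View the edge $ov$ as the cell $(o,v)$ of a grid with $m$ rows, numbered from bottom to top, and $|G|$ columns. The cells of a plane subgraph form a \emph{chain}, that is, any two are comparable in the coordinatewise order. A nonempty chain meeting $a$ rows and $b$ columns has at most $a+b-1$ cells.

We use a chain $Q$ to remove one row, as follows. Let $q(v)$ be the highest row used by $Q$ in the columns up to and including $v$, or $1$ if there is none. The function $q$ is nondecreasing. In each column $v$, delete the cell $(q(v),v)$ and move the cells above it down by one. This step has two properties.

\emph{(a) Every chain remains a chain, and its cells in different rows stay in different rows.} Indeed, let $(o,v)$ and $(o',v')$ be surviving cells with $o\le o'$ and $v\le v'$. Their row difference can decrease only by one, and only if $o<q(v)\le q(v')<o'$. In that case it was at least two.

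\emph{(b) The chain $Q$ loses its top cell in each of its columns, and its surviving cells lie in different rows.} The first part holds because $Q$ is a chain. In particular, the surviving cells of $Q$ do not move. If $(o,v),(o,v')\in Q$ and $v<v'$, then $(o,v)$ is the top cell of $Q$ in its column and is deleted.

Apply this step successively to the chains of the $r_G$ wide subgraphs. Then keep only the lowest $y$ rows, and give each cell the weight of its column. The total weight is $y\,\omega(G)$.

By (a) and (b), a wide subgraph $D$ retains at most $y$ cells. It also retains at most $\row_G(D)$ cells. To see this, consider its number of cells minus its number of occupied columns. This quantity is initially at most $\row_G(D)$ and never increases. By (b), its value just before the step for $D$ is the number of cells of $D$ that survive that step.

A narrow subgraph $D$ retains at most $y+(\col_G(D)-1)_+$ cells, each of weight at most $M_G(D)\le1$. Their total weight is at most $yM_G(D)+(\col_G(D)-1)_+$. Summing over all subgraphs proves the inequality.
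\end{proof}

\subsection{Few Interior Points}

We first show that the narrow subgraphs reaching the middle of a group are too few to serve all of it. Put $z=\lfloor\ell/8\rfloor$. The \emph{core} of a group is what remains after deleting its first $z$ and last $z$ vertices.

\begin{lemma}\label{lem:core}
If $\ell\ge71$, then at most $\ell/2+10x$ narrow subgraphs have a radial edge at the core of a given group $G$.
\end{lemma}

\begin{proof}
We have $9z\ge9(\ell-7)/8\ge\ell+1$. So by Lemma~\ref{lem:budget}(ii), at most $9x$ narrow subgraphs have gap at least $z$.

Let $X$ be the union of the $\frac{k-1}2$ groups following $G$, and $Y$ the union of the $\frac{k-1}2$ groups preceding it. Number each of these sets clockwise. For $i=1,\dots,s$, join the $i$th vertex of $X$ to the $i$th vertex of $Y$. This gives a family $F$ of $s$ pairwise crossing edges.

Let $D$ be narrow, with $\gap(D)<z$ and with a radial edge at the core of $G$. Each visible arc of $D$ has at most $z+1$ vertices, so one of them lies inside $G$. By (W1), one leading edge then spans an arc within $G\cup X$ and the other an arc within $Y\cup G$.

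Suppose that $D$ contains an edge of $F$. If a leading edge hid one of its endpoints, the two edges would cross. Both endpoints therefore lie on the second visible arc. That arc then has at least $|X|+1>s>z+1$ vertices, a contradiction. The edges of $F$ belong to $s$ different subgraphs, so there are at most $t-s=\ell/2+x$ choices for $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By~\eqref{eq:trivial}, only the lower bound is needed. Take $k=42m+1$ and $h=n-m$. Then $h\ge3999m^2\ge88mk$, so $\ell\ge88m$. Suppose that there is a partition with $t=\lceil h/2\rceil+m-1$, so that $x\le m-\frac12$. Put $y_G=(m-r_G)_+$. We derive contradictory bounds on $\sum_Gy_G$.

Any $\frac{k-3}2$ consecutive groups contain at most $s$ vertices. The closed arc of a long edge therefore meets at least $\frac{k-1}2$ groups, and the edge hides at least $\frac{k-5}2$ groups completely. Hence a subgraph with a leading edge has radial edges at no more than $\frac{k+5}2$ groups. Lemma~\ref{lem:budget}(i) gives $\sum_Gr_G\le\frac{k+5}2q_1+kq_0\le x(k+5)$, and so
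\begin{equation}\label{eq:deficit}
\sum_Gy_G\ge km-\bigl(m-\tfrac12\bigr)(k+5)>\frac k2-5m>16m .
\end{equation}

Now let $G$ be a group with $y_G>0$, so that $r_G\le m-1$. Apply Proposition~\ref{prop:grid} with $y=y_G$, with weight $1$ on the core and weight $0$ elsewhere. The core has at least $3\ell/4-2$ vertices, so Lemma~\ref{lem:core} yields
\[
T_G\ge y_G\Bigl(\frac{3\ell}4-2-\frac\ell2-10x-r_G\Bigr)\ge y_G\Bigl(\frac\ell4-11m\Bigr)\ge\frac{y_G\,\ell}{8}.
\]
By Lemma~\ref{lem:budget}(iii), $\sum_GT_G\le(2m-1)(\ell+1)\le2m\ell$. Hence $\sum_Gy_G\le16m$, contradicting~\eqref{eq:deficit}.
\end{proof}

\subsection{Linearly Many Interior Points}

When the hub is much larger than a group, we can no longer allow each wide subgraph the full $y$ cells in every group. We choose the shape of the hub so that this cannot happen.

\begin{lemma}\label{lem:hub}
For every odd $k\ge5$ there is a constant $c_k$ such that, for all $m$ and $h$, we can choose $O_0$, $\delta$, and $\varepsilon$ so that every plane subgraph $D$ satisfies
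\[
\sum_G\row_G(D)\le m+c_k\sqrt m .
\]
\end{lemma}

\begin{proof}
As $k$ is odd, $g_i$ and $g_j$ are linearly independent for $i<j$. Fix an integer vector $w_{ij}$ in the open cone $C_{ij}=\{\alpha g_i-\beta g_j:\alpha,\beta>0\}$.

Take $m$ points of the integer grid $\{1,\dots,\lceil\sqrt m\rceil\}^2$. For each pair $i<j$, the lines parallel to $w_{ij}$ divide these points into at most $c'_k\sqrt m$ classes, for a constant $c'_k$. Any two points of a class can be named $o,o'$ so that $o'-o\in C_{ij}$. These conditions are open, so they survive a small perturbation to an admissible set $O_0$.

If $o'-o=\alpha g_i-\beta g_j$ with $\alpha,\beta>0$, then the ray from $o$ in direction $g_i$ crosses the ray from $o'$ in direction $g_j$. For small $\delta$ and $\varepsilon$, every edge from $\delta o$ to $G_i$ therefore crosses every edge from $\delta o'$ to $G_j$. So at most one hub vertex in each class has neighbors in both $G_i$ and $G_j$ in $D$. Altogether, at most $\binom k2c'_k\sqrt m$ hub vertices have neighbors in more than one group. Each of them contributes at most $k$ to the sum, and every other hub vertex contributes at most one.
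\end{proof}

From now on let $k$ divide $h$, so that every group has exactly $\ell$ vertices. To obtain a better constant, we replace the core by weights that fall off linearly towards the ends of a group. Put $L=\ell-1$, and give the vertices of each group the \emph{positions} $0,\dots,L$ in clockwise order. For an integer $w$ with $1\le w\le L/2$, let $\tau(p)=(1-p/w)_+$. The vertex at position $p$ gets the weight
\[
\omega(p)=1-\tau(p)-\tau(L-p)=\min\Bigl(1,\frac pw,\frac{L-p}w\Bigr).
\]

\begin{lemma}\label{lem:weights}
With these weights,
\[
\sum_G\Bigl(\omega(G)-\sum_{D\text{ narrow}}M_G(D)\Bigr)\ge\frac h2-x-\frac{xL}w-\frac{k(w+1)}2 .
\]
\end{lemma}

\begin{proof}
Let $\Psi(j)=j/w+\tau(L-j)$ for $0\le j\le L$. This function is nonnegative and nondecreasing, with maximum $1+L/w$. We claim that a narrow subgraph $D$ whose leading edges have heights $j_1,j_2$ satisfies
\begin{equation}\label{eq:narrow}
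\sum_GM_G(D)+\Psi(j_1)+\Psi(j_2)\le1+\frac Lw .
\end{equation}

The arc of a long edge passes exactly $\frac{k-1}2$ of the $k$ boundaries between groups. The two visible arcs of $D$ therefore pass exactly one boundary in total. So one visible arc lies in a single group $G^*$, say at positions $p_1,\dots,p_2$. The other consists of the last $u+1$ vertices of a group and the first $u'+1$ vertices of the next, for some $u,u'\ge0$. Up to order, the heights are
\[
j_1=L-u-p_2,\qquad j_2=p_1-u' .
\]
For every $p$ with $p_1\le p\le p_2$ we have $L-j_1\ge p$ and $L-j_2\ge L-p$. Since $\tau$ is nonincreasing, this gives
\[
M_{G^*}(D)+\tau(L-j_1)+\tau(L-j_2)\le1 .
\]
The other two groups contribute at most $(u+u')/w$ to $\sum_GM_G(D)$, while $j_1+j_2\le L-u-u'$. Adding these bounds proves~\eqref{eq:narrow}.

Let $S=\sum_{p=0}^L\tau(p)=(w+1)/2$. There are $k(\ell-j)$ edges of height $j$. By Lemma~\ref{lem:leading} and the monotonicity of $\Psi$, the sum of $\Psi$ over the heights of all leading edges is at least
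\[
k\sum_{j=0}^L\Psi(j)=\frac{hL}{2w}+kS .
\]
A wide subgraph contributes at most $1+L/w$ to this sum. Together with~\eqref{eq:narrow}, we get
\[
\sum_G\sum_{D\text{ narrow}}M_G(D)\le t\Bigl(1+\frac Lw\Bigr)-\frac{hL}{2w}-kS=\frac h2+x+\frac{xL}w-kS .
\]
The lemma follows since $\sum_G\omega(G)=h-2kS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $k=10001$ and let $\ell\to\infty$. Put $h=k\ell$ and $m=\lceil0.037h\rceil$, and take the hub from Lemma~\ref{lem:hub}. Suppose that for arbitrarily large $\ell$ there is a partition with $t=\lfloor0.528h\rfloor$. Then $x=(0.028+o(1))h$.

Each group $G$ is completely hidden by $s-\ell$ of the edges $v_av_{a+s}$, and these edges cross pairwise. Hence $r_G\le t-s+\ell=x+3\ell/2$. We may therefore apply Proposition~\ref{prop:grid} to every group with
\[
y=\lfloor m-x-3\ell/2\rfloor=\Bigl(0.009-\frac{1.5}k+o(1)\Bigr)h .
\]
Use the weights above with $w=\lfloor\ell/4\rfloor$, and sum over the groups. By Lemma~\ref{lem:weights}, the left-hand sides add up to at least
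\[
y\,\bigl(0.5-0.028-0.112-0.125-o(1)\bigr)h=y\,\bigl(0.235-o(1)\bigr)h .
\]
There are at most $2x$ wide subgraphs by Lemma~\ref{lem:budget}(i). By Lemmas~\ref{lem:budget}(iii) and~\ref{lem:hub}, the right-hand sides add up to at most $2x(\ell+1)+2x(m+c_k\sqrt m)$. Dividing by $h^2$ and passing to the limit gives
\[
0.002115-\frac{0.3525}k\le\frac{0.056}k+0.002072 .
\]
This means $k\le9500$, a contradiction.

Thus $f(h+\lceil0.037h\rceil)>0.528h$ for all large multiples $h$ of $k$. Consecutive values of $h+\lceil0.037h\rceil$ differ by a bounded amount, $f$ is nondecreasing, and $0.528/1.037>0.5091$. The theorem follows.
\end{proof}

\section{Arbitrary Point Sets}\label{sec:upper}

We prove Theorem~\ref{thm:upper} in two rounds. The first uses $n/2$ double stars to cover all edges between the left and the right half of $P$, along with some edges inside the halves. The second covers what is left of each half with about $n/4$ plane forests. The two halves can share these forests, much as separated stars share a subgraph in~\cite{PSS}.

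The edges left in one half have the following structure. Let $A$ be a point set with no three points on a line. For each $u\in A$, let $\lambda(u)$ be a non-vertical line through $u$ and no other point of $A$. Call these lines \emph{ordered} if their slopes are distinct and
\begin{equation}\label{eq:ordered}
v\text{ lies below }\lambda(u)\text{ whenever }\lambda(v)\text{ has larger slope than }\lambda(u).
\end{equation}
The \emph{residual graph} on $A$ consists of the edges $uv$ such that $u$ lies below $\lambda(v)$ and $v$ lies below $\lambda(u)$.

\begin{proposition}\label{prop:residual}
If the lines are ordered, then the residual graph can be partitioned into $\lceil|A|/2\rceil$ plane forests.
\end{proposition}

We use the existence of stable partitions in the roommates problem. In the usual terminology, a vertex prefers the edges that come later in its order, and the vertices outside $U$ are the singletons of the partition.

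\begin{theorem}[Tan~\cite{Tan}; see also~\cite{AF}]\label{thm:tan}
Let $H$ be a finite graph with a linear order $\preceq_u$ on the edges at each vertex $u$. Then there are a vertex set $U$ and a permutation $u\mapsto u^+$ of $U$ without fixed points, with inverse $u\mapsto u^-$, such that
\begin{itemize}
\item[(a)] for every $u\in U$, the pair $uu^+$ is an edge of $H$ and $uu^-\preceq_u uu^+$, and
\item[(b)] every edge $e$ of $H$ has an endpoint $u\in U$ with $e\preceq_u uu^-$.
\end{itemize}
\end{theorem}

Let $H$ be the residual graph. Put $\rho(u)=\pi+\arctan\sigma(u)$, where $\sigma(u)$ is the slope of $\lambda(u)$. Every edge at $u$ points below $\lambda(u)$, so its direction from $u$ has a unique angle in $(\rho(u),\rho(u)+\pi)$. Order the edges at $u$ by increasing angle, and apply Theorem~\ref{thm:tan}.

For $u\in U$, let $W(u)$ be the star formed by the edges $e\preceq_u uu^-$ at $u$. By (b), these stars cover $H$. Call $u,v\in U$ \emph{compatible} if $W(u)\cup W(v)$ is a plane forest.

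\begin{lemma}\label{lem:consecutive}
For every $u\in U$, the star $W(u)$ lies in the closed halfplane to the right of the directed line from $u$ to $u^+$, and $W(u^+)$ lies in the closed halfplane to its left. In particular, $u$ and $u^+$ are compatible.
\end{lemma}

\begin{proof}
By (a), no edge of $W(u)$ has a larger angle than $uu^+$. Any two angles at $u$ differ by less than $\pi$, so $W(u)$ lies to the right of the line. Likewise, the last edge of $W(u^+)$ is $u^+u$, so $W(u^+)$ lies to the right of the reversed line. The only points of $A$ on the line are $u$ and $u^+$, so the union is a plane tree.
\end{proof}

This pairs up the vertices of every even cycle of the permutation. Each odd cycle would leave one vertex over, which could cost a linear number of extra forests. Condition~\eqref{eq:ordered} prevents this loss.

\begin{lemma}\label{lem:odd}
For any two distinct odd cycles $C$ and $C'$ of the permutation, some vertex of $C$ is compatible with some vertex of $C'$.
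\end{lemma}

\begin{proof}
For a vertex $u$ on an odd cycle, let $I(u)\subset(\rho(u),\rho(u)+\pi)$ be the closed interval from the angle of $uu^-$ to the angle of $uu^+$. Rotate a line about $u$ through $I(u)$, then about $u^+$ through $I(u^+)$, and so on around the cycle. This traces a closed curve in the projective plane whose points are the lines.

Carry an orientation along with the moving line. At $u$, a line that starts by pointing towards $u^-$ ends by pointing towards $u^+$. Seen from $u^+$, it then points away from the predecessor $u$. So the orientation alternates, from one vertex to the next, between pointing towards and away from the predecessor. As the cycle is odd, the line returns with its orientation reversed. In other words, the curve does not lift to a closed curve on the sphere of oriented lines, and so it is not contractible.

Any two non-contractible closed curves in the projective plane meet. Hence there are $u\in C$ and $v\in C'$ such that the line $uv$ has a direction $\varphi_u\in I(u)$ and a direction $\varphi_v\in I(v)$. This line contains no third point of $A$, so both angles are interior to their intervals. The two directions are either opposite or equal.

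\emph{Case 1: the directions are opposite.} The leaves of $W(u)$ lie strictly to the right of the line directed by $\varphi_u$. The leaves of $W(v)$ lie strictly to the right of the line directed by $\varphi_v$, that is, on the other side. The two stars are disjoint, so $u$ and $v$ are compatible.

\emph{Case 2: the directions are equal.} Both angles lie in $(\pi/2,5\pi/2)$, so they are the same number $\varphi$. By symmetry, assume that this direction points from $u$ to $v$. From $v$ it points below $\lambda(v)$, so $u$ lies above $\lambda(v)$. By~\eqref{eq:ordered} we get $\sigma(u)<\sigma(v)$. If $\psi$ is the angle of $uu^+$, then
\[
\psi-\pi<\rho(u)<\rho(v)<\varphi<\psi .
\]
Thus $v$ lies strictly to the right of the directed line from $u$ to $u^+$. The edges of $W(v)$ have angles in $(\rho(v),\varphi)\subset(\psi-\pi,\psi)$, so all of $W(v)$ lies strictly to the right of that line. By Lemma~\ref{lem:consecutive}, it is disjoint from $W(u^+)$. Hence $u^+$ and $v$ are compatible.
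\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residual}]
Group the odd cycles into pairs, leaving at most one over. For each pair of cycles, match the two vertices given by Lemma~\ref{lem:odd}. If a cycle is left over, set one of its vertices aside. What remains of the cycles are even cycles and paths with an even number of vertices, and we match consecutive vertices along them.

By Lemma~\ref{lem:consecutive}, we have divided $U$ into compatible pairs and at most one single vertex. Their stars form at most $\lceil|A|/2\rceil$ plane forests covering $H$. Keep each edge in only one of them.
\end{proof}

It remains to carry out the first round. The double stars below, whose leaves are divided by a line, go back to Bose et al.~\cite{BHRW}. Their central edges form a \emph{stabbing family}: of any two, the line through one meets the other. The existence of such perfect matchings is known; see Evans and Saeedi~\cite{ES}. We include a construction because we need the order~\eqref{eq:ordered}.

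\begin{proof}[Proof of Theorem~\ref{thm:upper}]
First let $n=2N$. After a small perturbation, which changes no crossings, all $x$-coordinates are distinct and all edges have distinct slopes. Let $A$ consist of the $N$ leftmost points and $B$ of the others.

For $i=1,\dots,N$, let $a_ib_i$ be the edge of smallest slope between a point $a_i\in A$ and a point $b_i\in B$ that have not been chosen before. Let $\lambda_i$ be its supporting line. The slopes of $\lambda_1,\dots,\lambda_N$ increase. Moreover,
\begin{equation}\label{eq:greedy}
\text{for }j>i,\quad a_j\text{ lies below }\lambda_i\quad\text{and}\quad b_j\text{ lies above }\lambda_i ,
\end{equation}
since otherwise $a_jb_i$ or $a_ib_j$ would have smaller slope than $a_ib_i$.

Let $S_i$ consist of the edge $a_ib_i$, the edges from $a_i$ to all points above $\lambda_i$, and the edges from $b_i$ to all points below $\lambda_i$. This is a plane tree. By~\eqref{eq:greedy}, it contains $a_ib_j$ and $a_jb_i$ for all $j\ge i$. Hence $S_1,\dots,S_N$ cover every edge between $A$ and $B$.

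By~\eqref{eq:greedy}, the lines $\lambda(a_i)=\lambda_i$ are ordered. An edge inside $A$ that is still uncovered has each endpoint below the line of the other, so it belongs to the residual graph. Proposition~\ref{prop:residual} covers these edges with $\lceil N/2\rceil$ plane forests on $A$. A rotation by $\pi$ preserves slopes and exchanges above and below, so the same argument applies to $B$.

Since a vertical line separates $A$ from $B$, the union of a plane forest on $A$ and one on $B$ is a plane forest. In total we have covered $K(P)$ with $N+\lceil N/2\rceil=\lceil3n/4\rceil$ plane forests. Deleting repeated edges gives a partition.

If $n=4r+1$, use a star for one point and $3r$ forests for the rest. If $n=4r+3$, add a point, take $3r+3$ forests, and delete the point again. In both cases the number of forests is $\lceil3n/4\rceil$.
\end{proof}

\section{Conclusion}

For point sets with at most $\sqrt{n/4000}$ interior points, Question~\ref{q:main} now has an exact answer: in the worst case, nothing beats giving each interior point its own star. For unrestricted point sets we have shown
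\[
0.509\le\liminf_{n\to\infty}\frac{f(n)}n\le\limsup_{n\to\infty}\frac{f(n)}n\le\frac34 ,
\]
but we have not determined the constant. We also do not know how far the range of Theorem~\ref{thm:exact} extends, or whether the parts in Theorem~\ref{thm:upper} can be required to be trees. The main remaining problem is the following.

\begin{question}
Does $f(n)/n$ converge, and if so, to which value?
\end{question}

\end{document}
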